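\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\dD}{\dot{\Delta}}
\newcommand{\dS}{\dot{S}}

\begin{document}

\title{The sharp range of Besov spaces for global well-posedness\\
of the critical Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We combine a contraction estimate in $p$-variation with Fourier localization and the
method of modulus of continuity to show that the critical Burgers equation
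$\pt u+u\px u+\Lambda u=0$, $\Lambda=\sqrt{-\px^2}$, is globally well-posed in
$B^{s}_{p,r}(\R)$, $1\le p,r\le\infty$, if and only if $s>\frac1p-1$ or $(s,p,r)=(0,1,1)$.
The threshold lies one full derivative below the scaling exponent, and norm inflation occurs in
all the remaining cases. The same classification holds for the homogeneous spaces in
their Banach range. All bounds are uniform in time.
\end{abstract}

2020 Mathematics Subject Classification: 35K55, 35Q53, 35R11

Key words and phrases: Burgers equation; Besov spaces; $p$-variation; Global well-posedness; Norm inflation

\section{Introduction}

The fractal Burgers equation on the real line reads
\begin{equation}\label{eq:frac}
\pt u+u\px u+\Lambda^{\alpha}u=0,\qquad 0<\alpha\le2,
\end{equation}
where $\Lambda^\alpha$ is the Fourier multiplier with symbol $|\xi|^\alpha$.
Its smooth solutions may form shocks when $\alpha<1$ and are global when $\alpha\ge1$, see
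\cite{DDL,KNS}. This paper is about the borderline problem
\begin{equation}\label{eq:B}
\begin{cases}
\pt u+u\px u+\Lambda u=0,\\
u(x,0)=u_0(x).
\end{cases}
\end{equation}
It is invariant under $u\mapsto u(\lambda x,\lambda t)$, so the critical regularity for
$B^s_{p,r}$ is $s=\frac1p$.

Global well-posedness in $H^{1/2}$ is due to Kiselev, Nazarov and Shterenberg \cite{KNS} on the
circle and to Dong, Du and Li \cite{DDL} on the line. Miao and Wu \cite{MW} proved that every
$u_0\in\dot B^{1/p}_{p,1}(\R)$, $p<\infty$, generates a unique solution in
\begin{equation}\label{eq:MW}
\mathcal C(\R^+;\dot B^{\frac1p}_{p,1})\cap L^1_{loc}(\R^+;\dot B^{\frac1p+1}_{p,1}).
\end{equation}
Iwabuchi obtained solutions bounded in time for small data in $\dot B^0_{\infty,1}$ \cite{I1},
and later analyticity and large time asymptotics for large data \cite{I2}.
For bounded data there is a unique entropy solution \cite{Al}, and it is regular for $t>0$, see
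\cite{AB,CC,Si}. Below the scaling line, solutions with periodic data in $L^p$, $1<p<\infty$,
were constructed in \cite{KNS}, where their uniqueness was left open.

We determine the Besov spaces in which \eqref{eq:B} is well-posed. Throughout the paper
$1\le p,r\le\infty$, and
\begin{equation}\label{eq:X}
X=B^s_{p,r}(\R),\ s\in\R,\qquad\text{or}\qquad
X=\dot B^s_{p,r}(\R)\ \text{ with } s<\tfrac1p\text{ or }(s,r)=(\tfrac1p,1).
\end{equation}
The second restriction is the usual one, which makes $\dot B^s_{p,r}$ a Banach space of
distributions. Let $Y$ be the Banach space of derivatives $f=F'$ of uniformly continuous functions, with
\[
\|f\|_Y:=\sup_{|x-y|\le1}|F(x)-F(y)|.
\]
By a \emph{solution} of \eqref{eq:B} we mean a classical solution for $t>0$, bounded together with all its
derivatives on $\R\times[\tau,T]$ whenever $0<\tau<T$, such that $\|u(t)-u_0\|_Y\to0$ as $t\to0$.

Our main result is the following classification.

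\begin{theorem}\label{thm1}
Let $X$ be as in \eqref{eq:X}.

{\rm(a)} Assume that
\begin{equation}\label{eq:range}
s>\frac1p-1\qquad\text{or}\qquad(s,p,r)=(0,1,1).
\end{equation}
Then $X\hookrightarrow Y$, and for every $u_0\in X$ the problem \eqref{eq:B} has a unique global
solution $u$. The quantity $\sup_{t\ge0}\|u(t)\|_X$ is bounded in terms of $\|u_0\|_X$.
If $r<\infty$, then $u\in\mathcal C(\R^+;X)$, and $u_0\mapsto u$ is continuous from $X$ to
$\mathcal C([0,T];X)$ for all $T$. If $r=\infty$, then every dyadic block of $u$ belongs to
$\mathcal C([0,T];L^p)$ and depends continuously on $u_0\in X$ in that space.

{\rm(b)} If \eqref{eq:range} fails, then for every $\delta>0$ there are a Schwartz function $u_0$ and a time
$t\in(0,\delta)$ such that $\|u_0\|_X\le\delta$ and $\|u(t)\|_X\ge\delta^{-1}$.
\end{theorem}

\begin{remark}
In particular \eqref{eq:B} is globally well-posed in $H^s(\R)$ exactly when $s>-\frac12$, although
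scaling suggests $s\ge\frac12$. For $\alpha=2$ the exponent $-\frac12$ is the scaling exponent, and its role as a
threshold goes back to Dix \cite{Dix}. When $r=\infty$ a weaker form of continuity is natural,
because $e^{-t\Lambda}$ itself is not strongly continuous on $X$.
\end{remark}

Part (a) rests on the following estimates, which form our second result. All time norms are taken over the
whole half-line $\R^+$.

\begin{theorem}\label{thm2}
Let $X$ satisfy \eqref{eq:X} and \eqref{eq:range}, and let $u$ be the solution with datum $u_0\in X$.
There is a constant $C$, depending only on $X$, with the following properties.

{\rm(i)} If $\frac1p-1<s<\frac1p$, then $\|u\|_{\widetilde L^\infty X}\le C\|u_0\|_X$.

{\rm(ii)} Let $s>\frac1p-1$, and suppose that $M:=1+\sup_{j\in\Z}\|\dD_ju_0\|_{L^\infty}$ is finite.
(If $s\ge\frac1p$, then $M\le 1+C\|u_0\|_X$.) Then
\[
\|u\|_{\widetilde L^\infty X}\le e^{CM}\|u_0\|_X .
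\]
If $X$ is homogeneous, $\|u\|_{\widetilde L^1\dot B^{s+1}_{p,r}}$ obeys the same bound.

{\rm(iii)} If $(s,p,r)=(0,1,1)$, then $\sup_{t\ge0}\|u(t)\|_X\le C\|u_0\|_X$.
\end{theorem}

\begin{remark}
For $X=\dot B^{1/p}_{p,1}$, $p<\infty$, our solution lies in the class \eqref{eq:MW}, so it is the solution of
\cite{MW}. Part {\rm(ii)} replaces $L^1_{loc}$ by $L^1$ for data of any size, and it includes $p=\infty$.
The exponential growth of this $L^1$ bound is unavoidable, see Proposition \ref{prop:exp}.
\end{remark}

\begin{remark}
For inviscid conservation laws, the $p$-variation of the solution is known not to increase
(Bourdarias, Gisclon and Junca \cite{BGJ}). We use this property together with the fact that the
$p$-variation of the primitive of the difference of two solutions does not increase either.
Passing from such a pair of estimates to the intermediate spaces is nonlinear interpolation in the
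sense of Tartar \cite{Ta}, and our dyadic version of it is close to \cite{ABITZ}. For $p=1$, the
propagation of the regularity in {\rm(i)} is a standard consequence of the $L^1$ contraction of \cite{Al}.
The Lipschitz bound behind {\rm(ii)} uses moduli of continuity \cite{KNS}, in the time dependent form
of \cite{Ki}, and the nonlinear maximum principle of \cite{CV}. Part {\rm(iii)} and the norm inflation come
from a comparison with the Hopf--Lax formula.
\end{remark}

Section 2 collects definitions and basic lemmas. In Section 3 we prove a smoothing estimate and construct
the solution. Section 4 contains the proof of Theorem \ref{thm2}. Parts (a) and (b) of Theorem \ref{thm1}
are proved in Sections 5 and 6. The argument with moduli of continuity is given in the appendix.

\paragraph{Notation:}
Constants $C,c>0$ may change from line to line, and may depend on $X$ and on the number of derivatives taken.
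We write $\|\cdot\|_p$ for the norm of $L^p(\R)$, and $C_b^\infty$ for the smooth functions whose derivatives of
all orders $n\ge0$ are bounded. The Poisson kernel is $P_\ell(x)=\frac{\ell}{\pi(x^2+\ell^2)}$, and
$P_\ell f:=P_\ell*f=e^{-\ell\Lambda}f$. Recall that
\[
\Lambda f(x)=\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{f(x)-f(x+y)}{y^2}\dd y .
\]

\section{Preliminaries}

Fix a smooth even function $\chi$, equal to $1$ on $[-\frac34,\frac34]$ and supported in $[-\frac43,\frac43]$.
Put $\dS_j=\chi(2^{-j}D)$ and $\dD_j=\dS_{j+1}-\dS_j$. The kernel of $\dD_j$ is $2^j\phi(2^j\cdot)$, where
$\phi$ is an even Schwartz function with integral zero.

To treat both kinds of spaces together, let $S_j=\dS_j$ for all $j\in\Z$ if $X$ is homogeneous. If $X$ is
inhomogeneous, let $S_j=\dS_j$ for $j\ge0$ and $S_j=0$ for $j<0$. In both cases $\Delta_j:=S_{j+1}-S_j$.
In the inhomogeneous case the blocks with $j\le-2$ vanish and will be ignored, and we call the index $j=-1$,
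for which $\Delta_{-1}=\dS_0$, \emph{exceptional}. All the other blocks satisfy $\Delta_j=\dD_j$.

\begin{definition}
The space $X$ consists of the tempered distributions $f$ such that $S_jf\to0$ in $\mathcal S'$ as $j\to-\infty$ and
\[
\|f\|_X:=\big\|(2^{js}\|\Delta_jf\|_p)_j\big\|_{\ell^r}<\infty .
\]
We also set $\|u\|_{\widetilde L^qX}:=\|(2^{js}\|\Delta_ju\|_{L^q(\R^+;L^p)})_j\|_{\ell^r}$, and we define
$\|u\|_{\widetilde L^1\dot B^{s+1}_{p,r}}$ in the same way.
\end{definition}

By Bernstein's inequality and \eqref{eq:X}, the series $S_jf=\sum_{i<j}\Delta_if$ converges in $L^\infty$. In particular
$\|S_jf\|_\infty\to0$ as $j\to-\infty$.

\begin{definition}
If $f=F'$ with $F$ continuous, we denote by $[f]_p$ the $p$-variation of $F$:
\[
[f]_p:=\sup_{x_0<\dots<x_n}\big\|(F(x_i)-F(x_{i-1}))_{1\le i\le n}\big\|_{\ell^p}.
\]
\end{definition}

Thus $\|f\|_Y\le[f]_\infty\le[f]_p$, and $[f]_1=\|f\|_1$ for continuous $f$. The first two parts of the next lemma are
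a form of the classical embeddings between Besov spaces and $p$-variation, cf.\ \cite{Pe}.

\begin{lemma}\label{lem:var}
{\rm(i)} For $n\ge0$, $\ell>0$ and $k\in\Z$,
\[
\|\px^nP_\ell f\|_p\le C\ell^{\frac1p-1-n}[f]_p,\qquad
\|\dS_kf\|_p+\|\dD_kf\|_p\le C2^{k(1-\frac1p)}[f]_p .
\]

{\rm(ii)} If $G\in L^p$ has spectrum in $\{|\xi|\le2^{j+2}\}$, then $[G']_p\le C2^{j/p}\|G\|_p$. In particular
$[\dD_jf]_p\le C2^{j(\frac1p-1)}\|\dD_jf\|_p$.

{\rm(iii)} If $f\in C^1$ and $f'\le L$, then
$\|f\|_\infty\le h^{-1}\sup_x|\int_x^{x+h}f|+Lh/2$ for all $h>0$.
\end{lemma}

\begin{proof}
(i) For $h>0$ and $p<\infty$,
\[
\|F(\cdot+h)-F\|_p^p=\int_0^h\sum_{i\in\Z}|F(x+(i+1)h)-F(x+ih)|^p\dd x\le h[f]_p^p .
\]
Hence $\|F(\cdot+h)-F\|_p\le|h|^{1/p}[f]_p$, and this is obvious for $p=\infty$. If $\kappa$ is one of the kernels in question, then
$\kappa*f=\int\kappa'(y)(F(\cdot-y)-F)\dd y$, and Minkowski's inequality applies.

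(ii) Let $I=[x,y]$. If $|I|\le2^{-j}$, apply H\"older's inequality to $\int_IG'$. Otherwise compare $G(x)$ and $G(y)$ with
the means of $G$ over the adjacent subintervals of $I$ of length $2^{-j}$. In both cases
\[
|G(y)-G(x)|\le C\big(2^{\frac jp}\|G\|_{L^p(I)}+2^{j(\frac1p-1)}\|G'\|_{L^p(I)}\big).
\]
Take the $\ell^p$ norm over nonoverlapping intervals and use Bernstein's inequality.

(iii) We have $\frac1h\int_x^{x+h}f-\frac{Lh}2\le f(x)\le\frac1h\int_{x-h}^xf+\frac{Lh}2$.
\end{proof}

Under \eqref{eq:range}, part (ii) gives $\|\dS_0f\|_\infty+\sum_{j\ge0}[\dD_jf]_\infty\le C\|f\|_X$. This proves $X\hookrightarrow Y$.

Next we consider the linear equation
\begin{equation}\label{eq:C}
\pt w+\px(bw)+\Lambda w=0 .
\end{equation}
If $u$ and $\tilde u$ solve \eqref{eq:B}, then \eqref{eq:C} holds for each of the pairs
\begin{equation}\label{eq:pairs}
(w,b)=\big(u-\tilde u,\tfrac12(u+\tilde u)\big),\qquad (w,b)=(\px u,u).
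\end{equation}

\begin{lemma}\label{lem:contr}
Let $b,w\in C_b^\infty(\R\times[0,T])$ satisfy \eqref{eq:C}. Then for $1\le p\le\infty$,
\[
[w(t)]_p\le[w(0)]_p,\qquad
\|w(t)\|_Y\le2\Big(1+\int_0^t\|b(\tau)\|_\infty\dd\tau\Big)\|w(0)\|_Y .
\]
If $w(0)\in W^{n,p}$ for all $n$, then $w\in\mathcal C^1([0,T];W^{n,p})$ for all $n$.
\end{lemma}

\begin{proof}
Let $Z$ be the Cauchy process, whose generator is $-\Lambda$. Fix $t$ and solve, path by path,
\begin{equation}\label{eq:flow}
\Phi_\tau(x)=x+Z_\tau-\int_0^\tau b(\Phi_{\tau'}(x),t-\tau')\dd\tau',\qquad0\le\tau\le t .
\end{equation}
This is an ordinary differential equation for $\Phi-Z$, and
$\px\Phi_\tau=\exp(-\int_0^\tau\px b(\Phi_{\tau'},t-\tau')\dd\tau')$. So $\Phi_\tau$ is an increasing diffeomorphism of $\R$.
By It\^o's formula and \eqref{eq:C}, $w(\Phi_\tau,t-\tau)\px\Phi_\tau$ is a bounded martingale. Therefore
\[
w(x,t)=\E\big[w(\Phi_t(x),0)\,\px\Phi_t(x)\big],\qquad
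\int_x^yw(\cdot,t)=\E\int_{\Phi_t(x)}^{\Phi_t(y)}w(\cdot,0).
\]
Since $\Phi_t$ preserves order, Minkowski's inequality gives the first bound. The second follows from
$|\Phi_t(x)-\Phi_t(y)|\le|x-y|+2\int_0^t\|b\|_\infty$. Finally, $1/\px\Phi_t$ and $\px^n\Phi_t$, $n\ge1$, have deterministic
bounds, so the formula for $w$ propagates $W^{n,p}$. Regularity in time then follows from the equation.
\end{proof}

We shall often evaluate an equation at a point where a supremum over $x\in\R$ is attained. For $C_b^\infty$ functions this is no
loss of generality. Indeed, we may translate along a maximizing sequence and pass to a limit in $C^\infty_{loc}$. The limit
satisfies the same equation (by dominated convergence in $\Lambda$) and the same non-strict inequalities, and it attains the supremum.

\begin{lemma}\label{lem:damp}
Let $b,g\in C_b^\infty(\R\times[0,T])$, $g\in\mathcal C^1([0,T];W^{2,p})$, and $\pt g+\px(bg)+\Lambda g=f$.
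Then for almost every $t$ and all $\ell>0$,
\[
\frac{\mathrm d}{\mathrm dt}\|g\|_p\le\Big(\big(1-\tfrac1p\big)\|\px b\|_\infty-\frac1\ell\Big)\|g\|_p
+\frac1\ell\|P_\ell g\|_p+\|f\|_p .
\]
\end{lemma}

\begin{proof}
Write $\Lambda g=\ell^{-1}(g-P_\ell g)+\Lambda_\ell g$, where
\[
\Lambda_\ell g(x)=\frac1\pi\,\mathrm{p.v.}\!\int(g(x)-g(x+y))\Big(\frac1{y^2}-\frac1{y^2+\ell^2}\Big)\dd y
\]
has a nonnegative kernel. For $p<\infty$, multiply the equation by $g^*=|g|^{p-1}\operatorname{sgn}g$. We have
$\int\px(bg)g^*=(1-\frac1p)\int\px b\,|g|^p$, and $\int g^*\Lambda_\ell g\ge0$ by H\"older's inequality.
For $p=\infty$, evaluate the equation at a maximum of $|g|$.
\end{proof}

A solution of \eqref{eq:B} which belongs to $C_b^\infty(\R\times[0,T])$ on each compact interval $[0,T]$ of its existence will be called
\emph{smooth}. The maximum principle for $u$, and for $g=\px u$, which solves $\pt g+u\px g+\Lambda g=-g^2$, gives
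\begin{equation}\label{eq:max}
\|u(t)\|_\infty\le\|u_0\|_\infty,\qquad \px u\le\frac1t,\qquad
\|\px u(t)\|_\infty\le\frac{G}{1-Gt}\quad\text{if }\ \|u_0'\|_\infty\le G<\frac1t .
\end{equation}
The middle inequality is Oleinik's estimate. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:mod}
Let $u$ be a smooth solution on $[0,t]$, and let $A\ge0$. If
$u_0(x)-u_0(y)\le A+\frac{2}{5t}(y-x)$ for all $x<y$, then $\|\px u(t)\|_\infty\le14e^{100A}/t$.
\end{lemma}

For $u_0\in C_b^\infty$, the standard iteration $\pt u^{n+1}+u^n\px u^{n+1}+\Lambda u^{n+1}=0$ and the maximum principle give a
smooth solution up to time $c/\|u_0'\|_\infty$. Lemma \ref{lem:mod} with $A=2\|u_0\|_\infty$ then recovers the known fact that
this solution is global. It is unique by Lemma \ref{lem:contr}.

Our last lemma comes from the usual control interpretation of Hamilton--Jacobi equations. It involves the Hopf--Lax operator
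\[
Q_tV(x):=\inf_{y\in\R}\Big(V(y)+\frac{|x-y|^2}{2t}\Big).
\]

\begin{lemma}\label{lem:HL}
Let $v_0\in C_b^\infty$, let $u$ be the smooth solution with datum $v_0'$, and put
$v(t)=P_tv_0-\frac12\int_0^tP_{t-\tau}u^2(\tau)\dd\tau$. Then $\px v=u$ and
\[
P_tQ_tv_0\le v(t)\le Q_tP_tv_0\le P_tv_0 .
\]
\end{lemma}

\begin{proof}
Duhamel's formula gives $\px v=u$. Hence, for any $b\in C_b^\infty$,
$\pt v+b\px v+\Lambda v=bu-\frac12u^2\le\frac12b^2$, with equality if $b=u$. It\^o's formula along \eqref{eq:flow} yields
\[
v(x,t)\le\E\Big[v_0(\Phi_t)+\frac12\int_0^tb^2(\Phi_\tau,t-\tau)\dd\tau\Big],
\]
again with equality if $b=u$. Since $Z_t$ has density $P_t$, minimizing over constant $b$ gives $v(t)\le Q_tP_tv_0$.
For $b=u$, the Cauchy--Schwarz inequality bounds the bracket from below by
$v_0(\Phi_t)+|x+Z_t-\Phi_t|^2/(2t)\ge Q_tv_0(x+Z_t)$. The last inequality of the lemma is trivial.
\end{proof}

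\section{Smoothing effect and construction of the solution}

We begin with derivative bounds which do not involve the $L^\infty$ norm of the datum.

\begin{proposition}\label{prop:smooth}
Let $u_0\in C_b^\infty$ and $M\ge1$, and assume that $\|\dD_ju_0\|_\infty\le M$ for all $j\in\Z$. Then, with $\tau=0$,
\begin{equation}\label{eq:smooth}
\|\px^nu(t)\|_\infty\le e^{C_nM}(t+\tau)^{-n},\qquad n\ge1,\ t>0 .
\end{equation}
If the spectrum of $u_0$ lies in $\{|\xi|\le2^{i+1}\}$, then \eqref{eq:smooth} holds with $\tau=2^{-i}$.
\end{proposition}

\begin{proof}
\textbf{Step 1}: the first derivative.

Summing Bernstein's inequality over the low frequencies gives $\|\px\dS_ju_0\|_\infty\le C_0M2^j$. Given $t$, choose $j$ such that
$\frac18<C_0M2^jt\le\frac14$, and let $\tilde u$ be the solution with datum $\dS_ju_0$. By \eqref{eq:max},
\[
\|\px\tilde u(t)\|_\infty\le\frac1{3t},\qquad\px(u-\tilde u)(t)\le\frac4{3t}.
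\]
By Lemmas \ref{lem:contr} and \ref{lem:var}(ii),
\[
[(u-\tilde u)(t)]_\infty\le[u_0-\dS_ju_0]_\infty\le CM2^{-j}\le CM^2t .
\]
Lemma \ref{lem:var}(iii) with $h=Mt$ now gives $\|(u-\tilde u)(t)\|_\infty\le CM$. Consequently
\[
u(x,t)-u(y,t)\le CM+\frac{y-x}{3t},\qquad x<y .
\]
Lemma \ref{lem:mod} on $[t,2t]$ yields $\|\px u(2t)\|_\infty\le e^{CM}/t$. This is \eqref{eq:smooth} for $n=1$ and $\tau=0$.

Under the spectral assumption we have $\|\px^nu_0\|_\infty\le CM\tau^{-n}$ for $n\ge1$. We use the last bound in \eqref{eq:max}
for $t\le c\tau/M$, and the bound just proved for $t\ge c\tau/M$. This gives \eqref{eq:smooth} for $n=1$ and $\tau=2^{-i}$.

\medskip
\textbf{Step 2}: higher derivatives.

For $n\ge2$, the function $g=\px^nu$ solves $\pt g+\px(ug)+\Lambda g=f$ with
$|f|\le C\sum_{k=1}^n|\px^ku||\px^{n+1-k}u|$. Moreover $\|P_\ell g\|_\infty\le C\ell^{1-n}\|\px u\|_\infty$.
Put $y_k=(t+\tau)^k\|\px^ku\|_\infty$, so that $y_1\le K:=e^{CM}$. Lemma \ref{lem:damp} with $\ell=(t+\tau)/H$ gives
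\[
(t+\tau)y_n'\le(CK-H)y_n+CH^nK+C\sum_{k=2}^{n-1}y_ky_{n+1-k}.
\]
Choose $H=CK+1$. Then $y_n$ is bounded by the larger of $y_n(0)\le CM$ and the supremum of the last two terms.
Induction on $n$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop:Y}
For every $u_0\in Y$, \eqref{eq:B} has a unique global solution $u$. The smooth solutions $u^j$ with data $\dS_ju_0$ converge to
$u$ in $Y$ as $j\to\infty$, uniformly in $t\ge0$. The map $u_0\mapsto u$ is Lipschitz from bounded subsets of $Y$ to $\mathcal C([0,T];Y)$.
\end{proposition}

\begin{proof}
\textbf{Step 1}: existence.

Let $u_0=F'$. Since $|F(x-y)-F(x)|\le(1+|y|)\|u_0\|_Y$, we have $\dS_ju_0\in C_b^\infty$ and
$\|\dS_0u_0\|_\infty+\|F-\dS_jF\|_\infty\le C\|u_0\|_Y$ for $j\ge0$. Also $\|F-\dS_jF\|_\infty\to0$, because $F$ is uniformly continuous.
By Lemma \ref{lem:contr},
\[
\|u^j(t)-u^i(t)\|_Y\le[u^j(t)-u^i(t)]_\infty\le2\|\dS_jF-\dS_iF\|_\infty .
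\]
So $u^j$ converges uniformly in time to some $u\in\mathcal C(\R^+;Y)$ with $u(0)=u_0$. Taking $i=0$ shows that
$\|u^j(t)\|_Y\le C\|u_0\|_Y$. Oleinik's estimate and Lemma \ref{lem:var}(iii) with $h=\min(1,\sqrt t)$ give
\begin{equation}\label{eq:sup}
\|u^j(t)\|_\infty\le(1+\|u^j(t)\|_Y)\max(1,t^{-1/2}).
\end{equation}
Proposition \ref{prop:smooth}, applied from time $\tau/2$, and the equation now bound all derivatives of $u^j$ on $\R\times[\tau,\infty)$,
uniformly in $j$. Hence $u$ is a solution.

\medskip
\textbf{Step 2}: uniqueness and stability.

Every solution satisfies $\px u\le1/t$, as we see by applying \eqref{eq:max} from time $\tau$ and letting $\tau\to0$.
It therefore satisfies \eqref{eq:sup} and belongs to $L^1(0,T;L^\infty)$. For two solutions, apply Lemma \ref{lem:contr} on $[\tau,t]$
and let $\tau\to0$. We get
\[
\|u(t)-\tilde u(t)\|_Y\le\Big(2+\int_0^t(\|u\|_\infty+\|\tilde u\|_\infty)\Big)\|u_0-\tilde u_0\|_Y ,
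\]
which proves the remaining assertions.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Let $u^j$ be the smooth solution with datum $S_ju_0$, and put
\[
w^j=u^{j+1}-u^j,\qquad a_j=2^{j(\frac1p-1)}\|\Delta_ju_0\|_p,\qquad
d_k(t)=2^{k(\frac1p-1)}\|\Delta_ku(t)\|_p,\qquad\theta=s+1-\frac1p .
\]
Thus $\|u_0\|_X=\|(2^{j\theta}a_j)\|_{\ell^r}$ and $\|u(t)\|_X=\|(2^{k\theta}d_k(t))\|_{\ell^r}$.
As $j\to-\infty$ we have $\|u^j\|_\infty\le\|S_ju_0\|_\infty\to0$. Together with Proposition \ref{prop:Y} this gives, in $Y$,
\begin{equation}\label{eq:tele}
u=u^k+\sum_{j\ge k}w^j=\sum_jw^j .
\end{equation}
Lemma \ref{lem:contr}, applied to the pairs \eqref{eq:pairs}, and Lemma \ref{lem:var}(ii) yield
\begin{equation}\label{eq:two}
[w^j(t)]_p\le Ca_j\quad(j\text{ not exceptional}),\qquad[\px u^k(t)]_p\le C\sum_{j<k}2^ja_j .
\end{equation}
In the homogeneous case it follows that $\|\dS_ku(t)\|_\infty\le C\|u^j\|_\infty+C2^k\sum_{i\ge j}a_i$.
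Letting $k\to-\infty$ and then $j\to-\infty$, we see that $\dS_ku(t)\to0$. So $u(t)\in X$ as soon as its norm is finite.

\begin{proof}[Proof of Theorem \ref{thm2}{\rm(i)}]
The first identity in \eqref{eq:tele}, the bounds \eqref{eq:two}, Lemma \ref{lem:var}(i) and Bernstein's inequality give
\begin{equation}\label{eq:env1}
\sup_{t\ge0}d_k(t)\le C\sum_j\min(1,2^{j-k})\,a_j
\end{equation}
when $k$ is not exceptional. For the exceptional index, write $u=u^0+\sum_{j\ge0}w^j$ and use
$\|u^0(t)\|_p\le\|S_0u_0\|_p$. The latter follows on multiplying the equation of $u^0$ by $|u^0|^{p-1}\operatorname{sgn}u^0$, or from \eqref{eq:max} if $p=\infty$.
So \eqref{eq:env1} holds for all $k$, and we have not yet used $s<\frac1p$.
If $0<\theta<1$, the sequence $(2^{n\theta}\min(1,2^{-n}))_{n\in\Z}$ is summable, and Young's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}{\rm(ii)}]
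\textbf{Step 1}: derivatives of $w^j$.

Suppose that $j$ is not exceptional, and put $\tau=2^{-j}$ and $b=\frac12(u^j+u^{j+1})$. By Proposition \ref{prop:smooth},
$\|\px^nb(t)\|_\infty\le e^{CM}(t+\tau)^{-n}$ for $n\ge1$. We claim that
\begin{equation}\label{eq:wj}
y_n(t):=(t+\tau)^{n+1-\frac1p}\|\px^nw^j(t)\|_p\le e^{C_nM}a_j,\qquad n\ge0 .
\end{equation}
Bernstein's inequality gives $y_n(0)\le Ca_j$. The function $g=\px^nw^j$ solves $\pt g+\px(bg)+\Lambda g=f$, where
$|f|\le C\sum_{i=0}^n|\px^{n+1-i}b||\px^iw^j|$. By \eqref{eq:two} and Lemma \ref{lem:var}(i),
$\|P_\ell g\|_p\le C\ell^{\frac1p-1-n}a_j$. Lemma \ref{lem:damp} with $\ell=(t+\tau)/H$, $H\ge1$, therefore gives
\[
(t+\tau)y_n'\le(e^{CM}-H)y_n+CH^{n+2}a_j+e^{CM}\sum_{i<n}y_i .
\]
Taking $H=e^{CM}+1$, we obtain \eqref{eq:wj} by induction.

For the exceptional index we have $w^{-1}=u^0$. The same argument applies to $\px u^0$, with $b=u^0$ and $\tau=1$, because
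$[\px u^0(t)]_p\le Ca_{-1}$. It gives \eqref{eq:wj} with $\px w^{-1}$ in place of $w^{j}$.

\medskip
\textbf{Step 2}: summation.

Fix an integer $N>\theta+1$. By \eqref{eq:two}, Step 1 and Bernstein's inequality, for all $j$ and all non-exceptional $k$,
\[
2^{k(\frac1p-1)}\|\Delta_kw^j(t)\|_p\le e^{CM}a_j\min\big\{1,(2^kt+2^{k-j})^{-N}\big\}.
\]
Summing over $j$ we find
\begin{equation}\label{eq:env2}
\sup_{t\ge0}d_k(t)+2^k\int_0^\infty d_k(t)\dd t\le e^{CM}\sum_j\min\big(1,2^{(j-k)(N-1)}\big)\,a_j .
\end{equation}
The supremum of the exceptional block is controlled by \eqref{eq:env1}. Since $0<\theta<N-1$, Young's inequality gives both estimates.
\end{proof}

At the endpoint we have $\theta=0$, and \eqref{eq:env1} can no longer be summed. We use instead the following proposition, in which
$\Gamma(y):=y^2|\phi(y)|$. Note that $\sum_{k\in\Z}\Gamma(2^kh)\le C$ for all $h>0$.

\begin{proposition}\label{prop:end}
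Let $u_0\in W^{n,1}$ for all $n$. Put $m=\|u_0\|_1$ and, for $t>0$ and $K\ge1$,
\[
\varpi(t)=\sup_{0<\ell\le t}\int|P_1'(y)|\,\|u_0(\cdot-\ell y)-u_0\|_1\dd y,\qquad
\varepsilon(K)=\frac m{\sqrt K}+\sup_{|E|\le4m/\sqrt K}\int_E|u_0| .
\]
For each $t>0$ there is a function $\rho_t\ge0$ on $(0,\infty)$ such that
\begin{gather}
\|\dD_ku(t)\|_1\le C\sum_{j\in\Z}2^{-|j-k|}\|\dD_ju_0\|_1+C\int_0^\infty\Gamma(2^kh)\rho_t(h)\dd h,\qquad k\in\Z,\label{eq:end1}\\
\rho_t(h)\le\frac{4\varpi(t)}t,\qquad\int_{Kt}^\infty\rho_t(h)\dd h\le C\varepsilon(K).\label{eq:end2}
\end{gather}
\end{proposition}

\begin{proof}
\textbf{Step 1}: second differences.

Let $v_0$ be a primitive of $u_0$, and let $v$ be as in Lemma \ref{lem:HL}. Write $\delta_h^2v=v(\cdot+h)+v(\cdot-h)-2v$, and set
\[
\mu_t(h)=h^{-2}\|\delta_h^2v(t)\|_1,\qquad\rho_t=(\mu_t-\mu_0)_+ .
\]
Since $\phi$ is even with integral zero, $\dD_kv=\int_0^\infty2^k\phi(2^kh)\delta_h^2v\dd h$. Hence
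\[
\|\dD_ku(t)\|_1\le C\int_0^\infty\Gamma(2^kh)\big(\mu_0(h)+\rho_t(h)\big)\dd h .
\]
By Bernstein's inequality, $\mu_0(h)\le C\sum_j\min(2^{-j}h^{-2},2^j)\|\dD_ju_0\|_1$. Integrating this against $\Gamma(2^kh)$ gives \eqref{eq:end1}.

\medskip
\textbf{Step 2}: small scales.

Let $g=\px u$, so that $\rho_t\le\mu_t\le\|g(t)\|_1$. Lemma \ref{lem:contr} with $p=1$, applied to the difference of $u$ and its translates, gives
$\|P_\ell g(t)\|_1\le\varpi(\ell)/\ell$. Lemma \ref{lem:damp} with $p=1$ and $\ell=t/2$ then shows that
$\frac{\mathrm d}{\mathrm dt}(t^2\|g\|_1)\le4\varpi(t)$. As $\varpi$ is nondecreasing, the first bound in \eqref{eq:end2} follows.

\medskip
\textbf{Step 3}: large scales.

Both sides of the second bound in \eqref{eq:end2} scale in the same way, so we may take $t=1$. Put
$D=P_1v_0-v(1)$ and $D_0=v_0-Q_1v_0$. Lemma \ref{lem:HL} says that $0\le D\le P_1D_0$. In particular
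$\delta_h^2v(1)\le P_1\delta_h^2v_0+2D$. Oleinik's estimate gives $\delta_h^2v(1)\le h^2$ as well. Therefore
\[
(\delta_h^2v(1))_+\le P_1(\delta_h^2v_0)_++\min(2D,h^2).
\]
Since $u(t)\in L^1$, the function $\delta_h^2v(t)$ has integral zero, and its $L^1$ norm is twice that of its positive part.
It follows that $\rho_1(h)\le2h^{-2}\int\min(2D,h^2)\dd x$, and so
\begin{equation}\label{eq:Psi}
\int_K^\infty\rho_1\dd h\le C\int_\R\Psi(P_1D_0)\dd x,\qquad\Psi(z):=\min(z/K,\sqrt z).
\end{equation}

Suppose that $D_0(x)>0$. Let $y$ realize the infimum in $Q_1v_0(x)$, and define $R(x)>0$ by $\frac12R(x)^2=v_0(x)-v_0(y)$. Then $|x-y|<R(x)$ and
\[
D_0(x)\le\tfrac12R(x)^2\le\int_{x-R(x)}^{x+R(x)}|u_0|\le m .
\]
By Vitali's covering lemma, we can select among the intervals $(x-R(x),x+R(x))$ a disjoint family $I_i$, with centers $x_i$ and radii $R_i$,
such that each of these intervals meets some $I_i$ with $R(x)\le2R_i$. Hence
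\begin{equation}\label{eq:Vit}
D_0\le2\sum_iR_i^2\mathbf 1_{3I_i},\qquad R_i^2\le2\int_{I_i}|u_0| .
\end{equation}
We claim that
\begin{equation}\label{eq:one}
\int_\R\Psi(R_i^2P_1\mathbf 1_{3I_i})\dd x\le CR_i^2\min(1,R_i/K).
\end{equation}
If $R_i\le K$, this follows from $\Psi(z)\le z/K$. Let $R_i>K\ge1$. On $6I_i$ the integrand is at most $R_i$. Outside $6I_i$ we use
$P_1\mathbf 1_{3I_i}(x)\le CR_i|x-x_i|^{-2}$ and $\Psi(z)\le z^{2/3}$, which give a contribution of at most $CR_i^{5/3}\le CR_i^2$. This proves \eqref{eq:one}.

The function $\Psi$ is increasing and subadditive. Thus \eqref{eq:Psi}--\eqref{eq:one} imply
\[
\int_K^\infty\rho_1\dd h\le C\sum_iR_i^2\min(1,R_i/K).
\]
The terms with $R_i\le\sqrt K$ add up to at most $2m/\sqrt K$. The union $E$ of the other intervals has measure at most
$2K^{-1/2}\sum R_i^2\le4m/\sqrt K$, and the corresponding terms add up to at most $2\int_E|u_0|$.
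\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}{\rm(iii)}]
Here $X\hookrightarrow L^1$. Suppose first that $u_0$ is as in Proposition \ref{prop:end}. Then \eqref{eq:end2} with $K=1$ gives
$\int_0^\infty\rho_t\le Cm$. We sum \eqref{eq:end1} over $k\in\Z$ if $X$ is homogeneous. Otherwise we sum over $k\ge0$ and add
$\|\Delta_{-1}u(t)\|_1\le Cm$. In both cases $\|u(t)\|_X\le C\|u_0\|_X$. For general $u_0\in X$, apply this to $S_ju_0$ and let $j\to\infty$,
using Proposition \ref{prop:Y} and Fatou's lemma.
\end{proof}

\section{Global well-posedness}

\begin{proof}[Proof of Theorem \ref{thm1}{\rm(a)}]
Existence and uniqueness follow from $X\hookrightarrow Y$ and Proposition \ref{prop:Y}, and the uniform bound from Theorem \ref{thm2}.
It remains to prove continuity. We keep the notation of Section 4, and we fix $T>0$ and a compact set $\mathcal K\subset X$.

\medskip
\textbf{Step 1}: continuity of $w^j$.

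By Lemma \ref{lem:contr}, $w^j\in\mathcal C([0,T];W^{1,p})$. Let $\tilde u_0\to u_0$ in $X$, and denote the corresponding objects by a tilde.
For fixed $j$, the solutions $\tilde u^j$ converge to $u^j$ in $\mathcal C([0,T];Y)$ by Proposition \ref{prop:Y}. They are bounded in
$W^{2,\infty}$ by \eqref{eq:max} and Proposition \ref{prop:smooth}. By interpolation they converge in $\mathcal C([0,T];W^{1,\infty})$.
With $b=\frac12(u^j+u^{j+1})$, the difference $g=\tilde w^j-w^j$ solves
\[
\pt g+\px(\tilde bg)+\Lambda g=\px\big((b-\tilde b)w^j\big).
\]
The right-hand side and $g(0)$ tend to zero in $L^p$. Since $\|P_\ell g\|_p\le\|g\|_p$, Lemma \ref{lem:damp} and Gronwall's inequality give
$\tilde w^j\to w^j$ in $\mathcal C([0,T];L^p)$.

\medskip
\textbf{Step 2}: continuity of the dyadic blocks.

Fix $k$. By \eqref{eq:tele}, \eqref{eq:two} and Lemma \ref{lem:var}(i), for $J\ge1$,
\[
\sup_{t\ge0}\Big\|\Delta_k\Big(u-\sum_{|j|\le J}w^j\Big)\Big\|_p\le C_k\Big(\sum_{j<-J}2^ja_j+\sum_{j>J}a_j\Big).
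\]
As $J\to\infty$, both sums tend to zero uniformly for $u_0\in\mathcal K$, the first by \eqref{eq:X} and the second by \eqref{eq:range}.
Hence $u_0\mapsto\Delta_ku$ is a continuous map from $X$ to $\mathcal C([0,T];L^p)$. This settles the case $r=\infty$.

\medskip
\textbf{Step 3}: uniform decay of the tails.

For $r<\infty$, Step 2 reduces the theorem to
\begin{equation}\label{eq:tail}
\lim_{J\to\infty}\ \sup_{u_0\in\mathcal K}\ \sup_{0\le t\le T}\big\|(2^{ks}\|\Delta_ku(t)\|_p)_{|k|\ge J}\big\|_{\ell^r}=0 .
\end{equation}
Suppose that $\theta>0$. By \eqref{eq:env1} if $\theta<1$, and by \eqref{eq:env2} if $\theta\ge1$, the sequence in \eqref{eq:tail} is dominated by
the convolution of $(2^{j\theta}a_j)$ with an element of $\ell^1$ which depends only on $\mathcal K$. These convolutions form a compact subset of $\ell^r$,
and \eqref{eq:tail} follows.

Now let $(s,p,r)=(0,1,1)$. By Fatou's lemma it is enough to prove \eqref{eq:tail} for data in
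$\{S_ju_0:u_0\in\mathcal K,\ j\ge0\}$. This set is relatively compact in $X$, and hence in $L^1$. On it, therefore, $m$ is bounded,
and the limits $\varpi(\tau)\to0$ as $\tau\to0$ and $\varepsilon(K)\to0$ as $K\to\infty$ are uniform.
The first term in \eqref{eq:end1} is treated as before. (If $X$ is inhomogeneous, the indices $j<0$ contribute at most $C2^{-k}m$ to it.)
For the second term, let $\Gamma_J(h)=\sum_{|k|\ge J}\Gamma(2^kh)$. These functions are uniformly bounded and tend to zero pointwise.
Using \eqref{eq:end2}, and distinguishing $t\le\tau$ from $\tau\le t\le T$, we get
\[
\sup_{0<t\le T}\int_0^\infty\Gamma_J\rho_t\dd h\le C\varepsilon(K)+CK\varpi(\tau)+\frac{Cm}\tau\int_0^{KT}\Gamma_J\dd h .
\]
We choose $K$ large, then $\tau$ small, and then $J$ large. This proves \eqref{eq:tail}.
\end{proof}

\section{Norm inflation}

Assume that \eqref{eq:range} fails, and put $\sigma=s+1$. Then either $\sigma<\frac1p$, or $\sigma=\frac1p$ and $(p,r)\ne(1,1)$.
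For a bounded function $V$ let
\[
\mathcal N(V):=\big\|(2^{j\sigma}\|\dD_jV\|_p)_{j\in\Z}\big\|_{\ell^r}\in[0,\infty].
\]
By Fatou's lemma, $\mathcal N$ is lower semicontinuous under bounded pointwise convergence. Let $\mathcal S_0$ be the set of real Schwartz functions
whose spectrum is a compact subset of $\R\setminus\{0\}$. We first treat the equation without dissipation.

\begin{lemma}\label{lem:unb}
There is no constant $C$ such that $\mathcal N(Q_1V)\le C\mathcal N(V)$ for all $V\in\mathcal S_0$.
\end{lemma}

\begin{proof}
Suppose that there is one. Fix $\psi\in\mathcal S_0$ with $\hat\psi\le0$ and $\psi(0)=-1$, so that $|\psi|\le1$. Let $W(x)=\min(0,\frac12x^2-1)$.

\medskip
\textbf{Case 1:} $\sigma<\frac1p$ or $r>1$.

The functions $V_n=\frac1n\sum_{j=n+1}^{2n}\psi(2^j\cdot)$ satisfy
$\mathcal N(V_n)\le Cn^{\frac1r-1}2^{n(\sigma-\frac1p)}\to0$. Moreover $|V_n|\le1$, $V_n(0)=-1$, and $V_n\to0$ uniformly outside each neighborhood of $0$.
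Hence $Q_1V_n\to W$ boundedly and pointwise. This gives $\mathcal N(W)=0$, which is false.

\medskip
\textbf{Case 2:} $\sigma=\frac1p$, $r=1$ and $1<p\le\infty$.

Take finitely many numbers $A_i\in(0,1]$ and points $x_i$ at mutual distances at least $3$. Let $V_n=\sum_iA_i\psi(2^n(\cdot-x_i))$.
By scaling,
\[
\mathcal N(V_n)=\mathcal N\Big(\sum_iA_i\psi(\cdot-2^nx_i)\Big)\longrightarrow\mathcal N(\psi)\|(A_i)\|_{\ell^p}.
\]
As in Case 1, $Q_1V_n$ converges to $U=\sum_iA_iW(A_i^{-1/2}(\cdot-x_i))$, a sum of functions with disjoint supports. Therefore
\begin{equation}\label{eq:U}
\mathcal N(U)\le C\|(A_i)\|_{\ell^p}.
\end{equation}

Let $p<\infty$, and choose $j_0$ with $c_0:=2^{j_0/p}\|\dD_{j_0}W\|_p>0$. For each $k=1,\dots,K$, give the value $4^{-k}$ to
$\lceil4^{kp}\rceil$ of the $A_i$. Each of the corresponding terms $U_i$ of $U$ satisfies
$2^{(k+j_0)/p}\|\dD_{k+j_0}U_i\|_p=4^{-k}c_0$. As the mutual distances of the $x_i$ tend to infinity,
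$\|\dD_jU\|_p^p\to\sum_i\|\dD_jU_i\|_p^p$ for each $j$. So we can arrange that $2^{(k+j_0)/p}\|\dD_{k+j_0}U\|_p\ge c_0/2$ for $1\le k\le K$.
Then \eqref{eq:U} gives $c_0K/2\le C(2K)^{1/p}$, which fails for large $K$.

Let $p=\infty$. Take $A_i=1$ and $x_i=3i$ for $1\le i\le K$, and let $K\to\infty$. By \eqref{eq:U}, the function
$U_\infty=\sum_{i\ge1}W(\cdot-3i)$ satisfies $\sum_j\|\dD_jU_\infty\|_\infty<\infty$. However, as $j\to-\infty$, the functions
$U_\infty(2^{-j}\cdot)$ converge weakly-$*$ in $L^\infty$ to a nonzero multiple of $\mathbf 1_{(0,\infty)}$. Thus
$\|\dD_jU_\infty\|_\infty=\|\dD_0[U_\infty(2^{-j}\cdot)]\|_\infty$ does not tend to zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}{\rm(b)}]
Let $V\in\mathcal S_0\setminus\{0\}$ and $\kappa>0$. For $n\ge1$ put
\[
\lambda=2^n,\qquad A=\kappa\lambda^{\frac1p-\sigma},\qquad v_0=AV(\lambda\,\cdot),\qquad u_0=v_0',\qquad
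t_n=\frac1{A\lambda^2},\qquad\nu_n=\frac1{A\lambda}.
\]
Since $A\ge\kappa$, both $t_n$ and $\nu_n$ tend to zero. For large $n$ we have $\dS_0u_0=0$, and $\|u_0\|_X\le C_1\kappa\mathcal N(V)$
with $C_1$ depending only on $X$. After rescaling, Lemma \ref{lem:HL} states that $V_n:=A^{-1}v(\cdot/\lambda,t_n)$ satisfies
\[
P_{\nu_n}Q_1V\le V_n\le Q_1P_{\nu_n}V .
\]
The functions $V$ and $Q_1V$ are bounded and Lipschitz, and $Q_1$ is a contraction for the supremum norm. Hence $V_n\to Q_1V$ uniformly.
By Bernstein's inequality,
\[
2^{ks}\|\dD_ku(t_n)\|_p\ge c\kappa2^{(k-n)\sigma}\|\dD_{k-n}V_n\|_p .
\]
Taking the $\ell^r$ norm over $k\ge0$ and using Fatou's lemma, we obtain
\[
\liminf_{n\to\infty}\|u(t_n)\|_X\ge c\kappa\mathcal N(Q_1V).
\]
By Lemma \ref{lem:unb} we can choose $V$ with $c\,\mathcal N(Q_1V)>C_1\delta^{-2}\mathcal N(V)$. We then take
$\kappa=\delta/(C_1\mathcal N(V))$ and $n$ large.
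\end{proof}

Finally we show that the exponential in Theorem \ref{thm2}(ii) is needed for the $L^1\dot B^{1+1/p}_{p,1}$ norm, which controls
$\int\|\px u\|_\infty\dd t$.

\begin{proposition}\label{prop:exp}
Let $\psi\in\mathcal S_0\setminus\{0\}$. There is $c>0$ such that, for all large $A$, the solution with datum $A\psi$ satisfies
$\int_0^\infty\|\px u(t)\|_\infty\dd t\ge e^{cA}$.
\end{proposition}

\begin{proof}
Here the constants depend on $\psi$. Lemma \ref{lem:contr} and \eqref{eq:max} give $\|u\|_1+\|\px u\|_1+\|u\|_\infty\le CA$.
Lemma \ref{lem:var}(iii) then gives $\|u(t)\|_\infty\le C(A/t)^{1/2}$. So there is $T\ge1$, independent of $A$, such that
$\|u(T/A)\|_2^2\le CA^2T^{-1/2}\le\frac12\|u_0\|_2^2$. Put $G(t)=\|\px u(t)\|_\infty$. Multiplying the $L^1$ and $L^\infty$ bounds for an increment, we get
\[
\|u(\cdot+h)-u\|_2^2\le CA^2\min(1,|h|)\min(1,G|h|/A).
\]
The energy identity now yields
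\[
cA^2\le\frac1\pi\int_0^{T/A}\!\!\int_\R\frac{\|u(\cdot+h)-u\|_2^2}{h^2}\dd h\dd t\le CA^2\int_0^{T/A}\log\Big(2+\frac GA\Big)\dd t .
\]
Thus the mean of $\log(2+G/A)$ over $[0,T/A]$ is at least $cA$. By Jensen's inequality, $2+\frac1T\int_0^{T/A}G\dd t\ge e^{cA}$.
\end{proof}

\section{Appendix -- Modulus of continuity}

We prove Lemma \ref{lem:mod}. By scaling we may assume that the final time is $2$, so that
$u_0(x)-u_0(x+\xi)\le A+\xi/5$ for $\xi\ge0$. Put $\gamma=\frac1{20}$ and $\epsilon=\gamma e^{-100A}$. For $\xi\ge0$ and $0\le t\le2$ let
\[
k(t)=\frac1{5-2t},\qquad\Omega(\xi,t)=\gamma\log\Big(e+\frac{\xi+\gamma(1-t)_+}\epsilon\Big),\qquad\omega=k\,(\xi+\Omega).
\]
Then $\frac15\le k\le1$ and $k'=2k^2$. The function $\Omega$ is concave in $\xi$, and
\begin{equation}\label{eq:Om}
\Omega\ge\gamma,\qquad0\le\xi\partial_\xi\Omega\le\gamma,\qquad\pt\Omega\ge-\gamma\partial_\xi\Omega,\qquad
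\Omega(2\xi,t)-\Omega(0,t)\le\Omega(\xi,t).
\end{equation}
Time derivatives are taken from the left.

\medskip
\textbf{Step 1}: $u(x,t)-u(x+\xi,t)\le\omega(\xi,t)$ for $0\le t\le2$.

At $t=0$ the supremum of $u(x,t)-u(x+\xi,t)-\omega(\xi,t)$ over $x\in\R$ and $\xi\ge0$ is negative. Suppose that it vanishes at a first time $t\le2$.
Since $u$ is bounded, only bounded $\xi$ matter, and as in Section 2 we may assume that the supremum is attained at some $(x,\xi)$.
We have $\xi>0$ because $\omega(0,t)>0$. At this point $\px u(x)=\px u(x+\xi)=-\partial_\xi\omega$, and the equation gives
\begin{equation}\label{eq:touch}
\pt\omega\le\omega\,\partial_\xi\omega+\Lambda u(x+\xi)-\Lambda u(x).
\end{equation}

The dissipation is estimated as in \cite{KNS}. Let $z=x+\xi/2$ and $f(\eta)=u(z-\eta)-u(z+\eta)$, so that
$\Lambda u(x+\xi)-\Lambda u(x)=-\Lambda f(\xi/2)$. The function $f$ is odd, and $f(\eta)\le\omega(2\eta)$ for $\eta>0$, with equality at $\eta=\xi/2$.
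Since $(\xi/2-\eta)^{-2}\ge(\xi/2+\eta)^{-2}$ for $\eta>0$, replacing $f$ by the odd extension of $\omega(2\eta)$ can only increase $-\Lambda f(\xi/2)$. Hence
\begin{align*}
\Lambda u(x+\xi)-\Lambda u(x)&\le\frac1\pi\int_0^{\xi/2}\frac{\omega(\xi+2\eta)+\omega(\xi-2\eta)-2\omega(\xi)}{\eta^2}\dd\eta\\
&\quad+\frac1\pi\int_{\xi/2}^\infty\frac{\omega(2\eta+\xi)-\omega(2\eta-\xi)-2\omega(\xi)}{\eta^2}\dd\eta .
\end{align*}
The linear part of $\omega$ cancels in both integrands. The first integral is nonpositive by concavity. In the second one, concavity and \eqref{eq:Om} give
$\Omega(2\eta+\xi)-\Omega(2\eta-\xi)\le\Omega(2\xi)-\Omega(0)\le\Omega(\xi)$. The right-hand side is therefore at most $-2k\Omega/(\pi\xi)$.
By \eqref{eq:Om} we also have
\begin{align*}
\omega\,\partial_\xi\omega&=k^2(\xi+\Omega+\xi\partial_\xi\Omega+\Omega\partial_\xi\Omega)\le k'(\xi+\Omega)+\gamma k\Omega/\xi,\\
\pt\omega&\ge k'(\xi+\Omega)-\gamma k\Omega/\xi .
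\end{align*}
Thus \eqref{eq:touch} implies $2\gamma\ge2/\pi$, which is false.

\medskip
\textbf{Step 2}: the gradient bound.

We now argue as in \cite{CV}. By Step 1,
\begin{equation}\label{eq:small}
u(x,t)-u(x+\xi,t)\le3\gamma\qquad\text{for }0\le\xi\le\epsilon,\ 1\le t\le2 .
\end{equation}
Let $g=\px u$ and $G(t)=6\gamma/\epsilon+1/(t-1)$. Suppose that $\sup_x(-g)$ reaches $G$ at a first time $t\in(1,2]$, at a point $x$.
Put $R=3\gamma/G\le\epsilon/2$. Since $g+G\ge0$, \eqref{eq:small} gives
\[
-\Lambda g(x)=\frac1\pi\int_\R\frac{g(x+y)+G}{y^2}\dd y\ge\frac1{\pi R^2}\int_{-R}^R(g(x+y)+G)\dd y
\ge\frac{2RG-3\gamma}{\pi R^2}=\frac{G^2}{3\pi\gamma}\ge2G^2 .
\]
At this point $-\pt g=g^2+\Lambda g\le-G^2<G'$, which is impossible at a first contact. Hence
$-\px u(\cdot,2)\le G(2)\le7e^{100A}$. Together with Oleinik's estimate $\px u(\cdot,2)\le\frac12$, this proves the lemma.\qed

\end{document}
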